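# Granular Material on an Inclined Chute: A Proof of Energy Saturation at Every Inclination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional Molecular Dynamics model of chute flow, with Hertzian contacts, normal damping, Coulomb-limited shear friction and freely rotating grains. We prove that the energy of the flow saturates for every number of grains, every initial state and every inclination between 0° and 90°, on smooth and rough beds alike. The model therefore has no maximal angle above which the flow accelerates forever. For more general friction laws, including tangential springs, the mean flow velocity is bounded when $\mu\tan\alpha<1$, unless grains fall through the bed. Saturation does not require shear friction. It comes from a viscous drag contained in the normal damping, and it can fail when tensile contact forces are removed.

PACS numbers: 45.70.-n, 45.50.-j, 02.30.Hq

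## 1 Introduction

Grains on a slope can rest, flow steadily or accelerate, and a single flow can contain layers that move in very different ways. Drake [1] observed a quasi-static zone, gliding blocks and a collisional surface layer in a two-dimensional chute. Pöschel [2] reproduced such layers by Molecular Dynamics with the contact law of Haff and Werner [3]. His height profiles were recorded at $\alpha=20^\circ$ while the flow was still accelerating. He expected friction to produce a steady state eventually, and showed saturation of the energy in a run at $10^\circ$.

Later work found an upper limit to steady flow. In the two-dimensional simulations of Silbert et al. [4] the pile accelerates above about $23^\circ$. Weinhart et al. [5] mapped an accelerating regime in three dimensions, and a maximal angle is part of the $\mu(I)$ rheology [6]. Steady flows at steep angles have been obtained by adding frictional side walls [7]. Analytical results that start from the particle dynamics concern a single grain [8, 9]. To our knowledge, no theorem has decided whether the many-particle equations saturate.

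Here we prove that they do, for the contact law of [2] and at every inclination (Theorem 1). No kinetic closure or statistical assumption is used. Theorem 2 bounds the mean velocity for a wider class of friction laws, which includes the two-dimensional model of [4]. We also show that friction alone does not guarantee saturation. The results concern the boundedness of the flow and the existence of long-time profiles. They do not determine the shape of these profiles.

Several techniques are borrowed. The estimate (9) is of Morawetz type [10]. Absorbing a viscous term into an effective velocity follows Bresch and Desjardins [11], and the friction term is treated by an averaging transformation [12]. Modified energies as in Section 3.4 are standard in hypocoercivity [13]. The final halving argument resembles the fluid-limit method for queues [14].

## 2 Model

There are $N$ discs of unit mass, radius $R$ and moment of inertia $I>0$. The coordinate $x$ points downhill and has period $L$, and $z$ is normal to the chute. Gravity is $(a,-b)=g(\sin\alpha,-\cos\alpha)$ with $0<\alpha<90^\circ$. Grain $i$ has velocity $\vec v_i=(u_i,w_i)$ and angular velocity $\omega_i$.

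The bed consists of fixed discs of radius $R_S$, finitely many per period, with centres on the line $z=-R$. We assume $L>2\max(2R,R+R_S)$, and that neighbouring centres are less than $2\sqrt{2RR_S+R_S^2}$ apart. Both the smooth and the rough bed of [2] satisfy this.

In Fig. 2 of [2] the bed discs are set in a plate, for which no force law is given. One is needed, because a fast soft grain can pass through the bed discs. We take the plate to be rigid and frictionless, so that it cannot brake the flow. It enforces $z_i\ge0$, with $w_i^+=-e\,w_i^-$ at $z_i=0$ and $0\le e<1$.

A *pair* $c=(i,j)$ consists of two grains, or of a grain $i$ and a bed disc $j$. Velocities and spins of bed discs are zero. Let $\vec\rho=(\xi,\zeta)$ point from the nearest image of $j$ to $i$, and let $d$ be the sum of the radii. We write

$$r=|\vec\rho|,\qquad \vec n=\vec\rho/r,\qquad \vec\tau=(-n_z,n_x),\qquad \delta=(d-r)_+,$$

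$$\Delta\vec v=\vec v_i-\vec v_j=(\Delta u,\Delta w),\qquad v_n=\Delta\vec v\cdot\vec n,\qquad s=R(\omega_i+\omega_j),\qquad v_s=\Delta\vec v\cdot\vec\tau-s .$$

The force on $i$ is $\vec F=F_N\vec n+F_S\vec\tau$, and the force on $j$ is $-\vec F$, where

$$F_N=k\delta^{m}-\gamma_N\eta\,v_n,\qquad F_S=-\operatorname{cl}\big(\gamma_S\eta\,v_s,\ \mu|F_N|\big). \tag{1}$$

Here $\operatorname{cl}(X,Y)=\operatorname{sgn}(X)\min(|X|,Y)$. The weight is $\eta=(\delta/d)^\beta$ in contact and $\eta=0$ otherwise. We allow $m\ge1$, $0\le\beta\le1$, $k,\gamma_N,\gamma_S>0$ and $\mu\ge0$.

The law of [2], read with the usual dissipative signs, is $m=3/2$, $\beta=0$. Linear springs and the viscoelastic damping $\beta=1/2$ of [15] are also included. Effective masses are absorbed in $\gamma_N$ and $\gamma_S$, and the proofs are unchanged if these differ between the two kinds of pairs.

The equations of motion are

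$$\dot u_i=a+\sum_{c\ni i}\pm F_x,\qquad I\dot\omega_i=-R\sum_{c\ni i}F_S,\qquad dw_i=\Big(-b+\sum_{c\ni i}\pm F_z\Big)dt+d\Lambda_i . \tag{2}$$

The sign is $+$ when $i$ is the first member of $c$. The plate reaction $\Lambda_i$ is a nonnegative, locally finite measure carried by the times at which $z_i=0$.

A *motion* is any solution in which no two centres coincide, so that (1) is defined. Our estimates hold for every motion throughout its interval of existence. Uniqueness is not needed.

The energy

$$E=\sum_i\Big(\tfrac12|\vec v_i|^2+\tfrac12I\omega_i^2+bz_i\Big)+\sum_c\frac{k\delta^{m+1}}{m+1}$$

obeys

$$dE=a\sum_iu_i\,dt-d\mathcal D,\qquad d\mathcal D\ \ge\ \sum_c\big(\gamma_N\eta v_n^2+|F_Sv_s|\big)dt . \tag{3}$$

The dissipation $\mathcal D$ also contains the losses at the plate. Since $|\sum_i u_i|\le\sqrt{2NE}$,

$$\sqrt{E(t)}\le\sqrt{E(0)}+a\sqrt{N/2}\;t . \tag{4}$$

## 3 Results

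### 3.1 Energy Saturation

**Theorem 1.** *Let $\mu>0$. There are constants $C$ and $E_*$, depending only on the parameters of the model, such that every motion satisfies*

$$E(t)\le C\,(1+E(0))\quad\text{for all }t,\qquad E(t)\le E_*\quad\text{for }t\ge C\sqrt{E(0)} .$$

*For $\mu=0$ the same holds with the constant rotational energy omitted from $E$.*

The waiting time has the best possible order, since a grain thrown upward with energy $E(0)$ flies for a time proportional to $\sqrt{E(0)}$.

The proof occupies Sections 3.2–3.6. We follow a state of large energy $U^2$ for a time of order $U$. Fast contacts produce almost no lift, so the normal motion dies down. The weight of fast grains then cannot be carried, which forces the downhill velocities to be small as well. Finally we show that the energy cannot remain stored in rotation.

We write $A\lesssim B$ for $A\le CB$, with $C$ independent of the motion and of the scale parameters $U,T,Z$ below. The indicator of contact is $\mathbf 1_c$, and $\operatorname{Var}$ denotes total variation in time.

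### 3.2 Contact Estimates

Define

$$\chi(r)=\int_r^d\eta(r')\,\frac{dr'}{r'}\quad(r<d),\qquad \chi(r)=0\quad(r\ge d).$$

In contact we have $\delta/d\le\eta\le1$ and $\eta\delta/(2d)\le\chi\le\ln(d/r)$. Hence

$$\delta^m\lesssim\delta\lesssim\chi^{1/2},\qquad |\chi\vec\rho|\le d,\qquad |\vec F|\lesssim\eta\,(1+|v_n|). \tag{5}$$

Because $\dot r=v_n$, we have $\frac{d}{dt}(\chi\vec\rho)=\chi\Delta\vec v-\eta v_n\vec n$. This gives the identity on which the paper rests:

$$F_N\vec n=k\delta^m\vec n-\gamma_N\chi\,\Delta\vec v+\gamma_N\frac{d}{dt}(\chi\vec\rho). \tag{6}$$

Up to the time derivative of a bounded vector, the normal damping is an isotropic drag.

**Lemma 1.** *Suppose that $T+\int_0^T\sum_c\eta v_n^2\,dt\lesssim Z$ and $|\vec v_i(0)|\lesssim\sqrt{TZ}$ for all $i$. Then, on $[0,T]$, every grain and every pair satisfies*

$$\int|\vec F|^2dt\lesssim Z,\qquad \sup|\vec v_i|+\operatorname{Var}\vec v_i\lesssim\sqrt{TZ}, \tag{7}$$

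$$\int\chi|\Delta\vec v|^2dt\lesssim Z, \tag{8}$$

$$\int\mathbf 1_c(1+\chi)^2\Delta w^2dt\lesssim\sqrt{TZ}. \tag{9}$$

*Proof.* The first bound follows from (5), and it gives $\int|\vec F|dt\lesssim\sqrt{TZ}$. The plate never increases a speed, so $\sup|\vec v_i|\lesssim\sqrt{TZ}$. Integrating the last equation of (2) gives the same bound for $\Lambda_i[0,T]$, and hence for $\operatorname{Var}\vec v_i$.

For (8), integration by parts gives

$$\int\chi|\Delta\vec v|^2dt=\int\eta v_n^2dt+\big[\chi\vec\rho\cdot\Delta\vec v\big]_0^T-\int\chi\vec\rho\cdot d\Delta\vec v\ \lesssim Z .$$

For (9), let $\phi$ be a bounded, nondecreasing Lipschitz function. Since $\dot\zeta=\Delta w$,

$$\int\phi'(\zeta)\Delta w^2dt=\big[\phi(\zeta)\Delta w\big]_0^T-\int\phi(\zeta)\,d\Delta w\ \lesssim\ \sup|\phi|\,\sqrt{TZ}.$$

Take $\phi(0)=0$ and let $\phi'$ increase to the integrable function $(1+\ln(d/|\zeta|))^2\mathbf 1_{|\zeta|<d}$. This function dominates $\mathbf 1_c(1+\chi)^2$, because $r\ge|\zeta|$. ∎

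In Sections 3.3–3.5 we fix $K\ge1$ and consider a motion with

$$E(0)\le U^2,\qquad U\ge1,\qquad 0\le t\le T=KU .$$

Constants in $\lesssim$ may now depend on $K$. By (3) and (4), all velocities are $\lesssim U$ and $\mathcal D[0,T]\lesssim U^2$. Thus Lemma 1 applies with $Z=U^2$ and $\sqrt{TZ}\lesssim U^{3/2}$.

### 3.3 Lift

The vertical force of a fast contact can be large, but most of it cancels between approach and separation. The next lemma makes this precise.

**Lemma 2.** *For each pair, $F_z=\dot G+\ell$ almost everywhere, where $G$ is absolutely continuous and both $G$ and $\ell$ vanish outside contact. The function $G$ is bounded independently of $K$ and $U$, and*

$$\int_0^T\ell^2dt\lesssim U^{3/2},\qquad \int_0^T|\ell\,\Delta u|\,dt\lesssim U^{7/4}. \tag{10}$$

*Proof.* We have $F_z=F_Nn_z+F_Sn_x$. By (6), the first term is the derivative of $\gamma_N\chi\zeta$ plus a remainder of size $\lesssim\delta+\chi|\Delta w|$.

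For the friction term put $q=\Delta u$, so that

$$v_n=qn_x+\Delta w\,n_z,\qquad v_s=-qn_z-s+\Delta w\,n_x .$$

For $|\nu|\le1$ define

$$f(\nu,q,s)=\operatorname{cl}\Big(\gamma_S(q\nu+s),\ \mu\gamma_N|q|\sqrt{1-\nu^2}\Big).$$

The function $\operatorname{cl}$ is positively homogeneous and 1-Lipschitz in each argument. Therefore

$$|F_S-\eta f(n_z,q,s)|\lesssim\eta(1+|\Delta w|),\qquad |f|\lesssim|q|\sqrt{1-\nu^2},\qquad |\partial_\nu f|\lesssim\frac{|q|}{\sqrt{1-\nu^2}},$$

and $f$ is uniformly Lipschitz in $(q,s)$.

Set $\kappa=U^{1/4}$ and $M(q)=q/(q^2+\kappa^2)$. Define

$$G^S=-M(q)\int_r^d\eta(r')\,f(\zeta/r',q,s)\,dr'$$

for $r<d$, and $G^S=0$ otherwise. Then $|G^S|\le\mu\gamma_Nd$.

As a function of $(r,\zeta,q,s)$ on $|\zeta|\le r$, $r>0$, the function $G^S$ is locally Lipschitz. For $r<d$ it has the continuous derivative $\partial_rG^S=M\eta f(n_z,q,s)$. Its other derivatives satisfy

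$$|\partial_qG^S|+|\partial_sG^S|\lesssim\frac1{|q|+\kappa},\qquad |\partial_\zeta G^S|\lesssim\eta\int_r^d\frac{dr'}{\sqrt{r'^2-r^2}}\lesssim\chi^{1/2}+\chi .$$

For the last step, note that the integral equals $\operatorname{arccosh}(d/r)$. It is $\lesssim\delta^{1/2}$ for $r\ge d/2$, where we use $\eta\delta\lesssim\chi$, and it is $\lesssim\chi$ for $r<d/2$.

Using $\dot r=qn_x+\Delta w\,n_z$, we find

$$F_Sn_x-\dot r\,\partial_rG^S=(F_S-\eta f)n_x+\frac{\kappa^2}{q^2+\kappa^2}\,\eta fn_x-M\eta f\,n_z\Delta w ,$$

where $|Mf|\lesssim|n_x|$. With $G=\gamma_N\chi\zeta+G^S$ and $\ell=F_z-\dot G$, these bounds give

$$|\ell|\lesssim\delta+\eta|n_x|(1+|\Delta w|)+(\chi^{1/2}+\chi)|\Delta w|+\frac{\kappa^2+|\dot q|+|\dot s|}{|q|+\kappa}. \tag{11}$$

By (2) and (7), $\int(\dot q^2+\dot s^2)dt\lesssim U^2$. The square of the last term in (11) therefore has integral $\lesssim\kappa^2U+U^2/\kappa^2\lesssim U^{3/2}$. The other terms obey the same bound by (9). This proves the first estimate.

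For the second, multiply (11) by $|q|$ and integrate. The first and third terms contribute $\lesssim U\cdot U^{3/4}$, by the Cauchy–Schwarz inequality, (5), (8) and (9). The second term obeys the same bound, because $|n_xq|\le|v_n|+|\Delta w|$ and $\int\eta v_n^2dt\lesssim U^2$. The last term contributes $\lesssim U^{3/2}$. ∎

We now introduce the effective normal velocity $p_i=w_i-\sum_{c\ni i}\pm G_c$, with $p_j=0$ for bed discs. Then $p_i-w_i$ is bounded, and

$$dp_i=\Big(-b+\sum_{c\ni i}\pm\ell_c\Big)dt+d\Lambda_i . \tag{12}$$

By (10), $\int|\ell|dt\lesssim U^{5/4}$. Integrating (12) gives

$$\Lambda_i[0,T]+\operatorname{Var}p_i\lesssim U^{5/4}. \tag{13}$$

Repeat the proof of (9) for the product $\operatorname{cl}(\zeta,d)\,\Delta p$, where $\Delta p=p_i-p_j$. Since $\Delta w\,\Delta p\ge\frac12\Delta p^2-C$, we obtain $\int\mathbf 1_c\Delta p^2dt\lesssim U^{5/4}$. Together with (10), this gives

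$$\int_0^T|\ell|\,(1+|\Delta p|)\,dt\lesssim U^{3/4}\,U^{5/8}=U^{11/8}. \tag{14}$$

### 3.4 Normal Motion

**Lemma 3.** *There is a constant $K_0$, independent of $K$ and $U$, such that for $K>K_0$ and $J=[K_0U,KU]$,*

$$\int_J\sum_i\big(|p_i|+\sqrt{z_i}\big)\,dt\lesssim U^{11/8}. \tag{15}$$

*Proof.* Put

$$h=1+bz+\tfrac12p^2,\qquad y(z,p)=h+\varepsilon p\sqrt h,\qquad \varepsilon=\tfrac14(1-e^2).$$

Then $h/2\le y\le2h$ and

$$p\,\partial_zy-b\,\partial_py=-\varepsilon b\sqrt h .$$

Since $h\ge1$ and $p^2\le2h$, the derivatives $\partial_zy$, $\partial_p^2y$ and $\partial_z\partial_py$ are bounded.

Let $Y=\sum_iy(z_i,p_i)$. By (12), its change consists of $-\varepsilon b\sum_i\sqrt{h_i}\,dt$ and three further contributions.

1. The difference $\dot z_i-p_i$ is bounded and contributes $O(1)\,dt$.

2. A pair of grains contributes $\ell\,(\partial_py_i-\partial_py_j)\,dt$, and a bed pair contributes $\ell\,\partial_py_i\,dt$. In contact $|\zeta|<d$, so both are $\lesssim|\ell|(1+|\Delta p|)\,dt$.

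3. The plate contributes at most $C\,d\Lambda_i$. For the non-atomic part of $\Lambda_i$ this holds because $w_i=0$ there. At an impact, $p_i-w_i$ is bounded and does not jump. Thus $y(0,p_i)$ equals $\frac12w_i^2+\varepsilon w_i|w_i|/\sqrt2$ plus a uniformly Lipschitz function of $w_i$. The Lipschitz part changes by at most $C$ times the impulse. The other part changes by
$$(w_i^-)^2\Big(-\frac{1-e^2}{2}+\frac{\varepsilon(1+e^2)}{\sqrt2}\Big)\le0 .$$

By (13) and (14), therefore,

$$dY\le-c\sqrt Y\,dt+dP ,$$

where $P$ is a nonnegative measure of total mass $\Pi\lesssim U^{11/8}$, and $c>0$ does not depend on $K$.

The function $\tilde Y(t)=Y(t)+P(t,T]$ satisfies $d\tilde Y\le-c\sqrt Y\,dt$. As long as $Y\ge\Pi$ we have $\tilde Y\le2Y$, so $\tilde Y^{1/2}$ decreases at a rate of at least $c/(2\sqrt2)$. Hence $Y\ge\Pi$ cannot persist from time $0$ to time $4\sqrt{Y(0)}/c$.

Now $Y(0)\le C_0U^2$ with $C_0$ independent of $K$. Choose $K_0=1+4\sqrt{C_0}/c$. Then $Y(t_1)<\Pi$ for some $t_1\le K_0U$, and

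$$c\int_{t_1}^T\sqrt Y\,dt\le\tilde Y(t_1)\le2\Pi .$$

This proves (15). ∎

### 3.5 Downhill Motion

**Lemma 4.** *For $K>K_0$,*

$$\int_J\sum_i\big(|\vec v_i|+\sqrt{z_i}\big)\,dt\lesssim U^{79/40}. \tag{16}$$

Only the fact that the exponent is below 2 will be used.

*Proof.* By the assumption on the bed spacing, there are $z_*,\chi_*>0$ such that every grain with $z_i\le z_*$ has a bed contact with $\chi\ge\chi_*$.

Set $V=U^{19/20}$ and $W=U^{2/5}$. Let $S$ be the set of times at which some grain has both $z_i\le z_*$ and $|u_i|\ge V$. By (8), its measure satisfies

$$|S|\lesssim U^2/V^2=U^{1/10}.$$

Fix a smooth function $\sigma_0$ that equals the identity on $[-1,1]$ and vanishes outside $[-2,2]$. Define

$$\sigma(p)=W\sigma_0(p/W),\qquad \Theta_i=(|u_i|-V)_+\min(z_i/z_*,1),$$

with $\Theta_j=0$ for bed discs. Then $|\sigma|\lesssim W$, $|\sigma'|\lesssim1$, $|\sigma''|\lesssim1/W$ and $\Theta_i\lesssim U$.

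Since $\Theta_i$ vanishes on the plate, the reaction $\Lambda_i$ drops out of the derivative of $\Theta_i\sigma(p_i)$. Equation (12) gives

$$\begin{aligned}b\int_J\sum_i\Theta_i\sigma'(p_i)\,dt={}&-\Big[\sum_i\Theta_i\sigma(p_i)\Big]_{K_0U}^{KU}+\int_J\sum_i\dot\Theta_i\sigma(p_i)\,dt\\&+\int_J\sum_c\ell_c\big(\Theta_i\sigma'(p_i)-\Theta_j\sigma'(p_j)\big)\,dt .\end{aligned}\tag{17}$$

The boundary term is $\lesssim UW$.

In the second term, $|\dot\Theta_i|\lesssim|\dot u_i|+U|w_i|\mathbf 1_S$, and $|w_i|\lesssim W$ wherever $\sigma(p_i)\ne0$. This term is therefore

$$\lesssim WU^{3/2}+UW^2|S|\lesssim U^{19/10}.$$

Outside $S$ we have $\Theta_i=(|u_i|-V)_+$ for every $i$. Hence

$$|\Theta_i\sigma'(p_i)-\Theta_j\sigma'(p_j)|\lesssim|\Delta u|+U\mathbf 1_S+\frac UW|\Delta p| .$$

By (10) and (14), the third term of (17) is

$$\lesssim U^{7/4}+U|S|^{1/2}U^{3/4}+\frac UW\,U^{11/8}\lesssim U^{79/40}.$$

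On the left of (17), $\sigma'(p_i)=1$ unless $|p_i|>W$. By (15), the exceptional times have measure $\lesssim U^{11/8}/W=U^{39/40}$. Replacing $\sigma'$ by 1 thus causes an error $\lesssim U^{79/40}$, so $\int_J\sum_i\Theta_i\,dt\lesssim U^{79/40}$.

Finally, $|u_i|\le\Theta_i+V+CU\mathbf 1_S$. Combining this with (15) proves (16). ∎

### 3.6 Rotation

**Lemma 5.** *There are $K$ and $U_0\ge1$ such that $U\ge U_0$ and $E(0)\le U^2$ imply $E(KU)\le U^2/4$.*

*Proof.* Suppose not. For each integer $n\ge1$ take $K=K_0+2n$. There are then arbitrarily large $U$ and motions with $E(0)\le U^2$ and $E(KU)>U^2/4$. By Lemma 4 we can choose one with $U\ge n$ and

$$\int_J\sum_i\big(|\vec v_i|+\sqrt{z_i}\big)\,dt\le U^2/n . \tag{18}$$

For the rest of the proof, constants are independent of $n$, and $o(\cdot)$ refers to $n\to\infty$.

By (18), gravity does work $o(U^2)$ on every part of $J$. By (4), $E(K_0U)\le CU^2$. Equation (3) then shows that

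$$U^2/4-o(U^2)\le E\le CU^2\ \text{ on }J,\qquad \mathcal D(J)\le CU^2 .$$

Divide $J$ into $n$ intervals of length $2U$. One of them has dissipation $o(U^2)$. By (18), its first half contains a time $t_0$ at which $\sum_i(|\vec v_i|+\sqrt{z_i})\le U/n$. The elastic energy is bounded, so at $t_0$ all but $o(U^2)$ of the energy is rotational. For $\mu=0$, where rotation is omitted from $E$, this is already a contradiction.

Let $\mu>0$. Along a subsequence, $\omega_i(t_0)/U\to\Omega_i$, and the $\Omega_i$ are not all zero. Put $\Omega_j=0$ for bed discs, and call a pair *rubbing* if $\Omega_i+\Omega_j\ne0$.

Let $E^\circ$ be the energy $E$ with each $\omega_i$ replaced by $\omega_i-U\Omega_i$. Then $E^\circ(t_0)=o(U^2)$, and (2) and (3) give

$$dE^\circ=a\sum_iu_i\,dt-d\mathcal D+RU\sum_cF_S\,(\Omega_i+\Omega_j)\,dt . \tag{19}$$

Choose $\epsilon_0>0$ so small that $E^\circ\le\epsilon_0U^2$ implies $|v_s|\ge c_0U$ for all rubbing pairs, with some $c_0>0$. Let $[t_0,t_2)$ be the largest initial part of $[t_0,t_0+U)$ on which $E^\circ<\epsilon_0U^2$.

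Every pair satisfies

$$|F_Nv_s|\le C\big(1+\eta v_n^2+|F_Sv_s|\big).$$

Indeed, either $|F_S|=\mu|F_N|$, or else $\gamma_S\eta|v_s|\le\mu|F_N|$ and (5) applies. The integral of the right side over $[t_0,t_2]$ is $o(U^2)$. For rubbing pairs it follows that

$$\int_{t_0}^{t_2}|\vec F|\,dt=o(U). \tag{20}$$

Only rubbing pairs enter the last sum in (19). Hence $E^\circ=o(U^2)$ uniformly on $[t_0,t_2]$. Since $E^\circ$ has no upward jumps, $t_2=t_0+U$ for large $n$. In particular, every $u_i$ is $o(U)$ at both $t_0$ and $t_0+U$.

Now let $B=\{i:\Omega_i\ne0\}$. Every pair joining $B$ to a grain outside $B$, or to the bed, is rubbing. By (2) and (20), $\sum_{i\in B}u_i$ increases by $|B|\,aU+o(U)$ between $t_0$ and $t_0+U$. Since $a>0$ and $B$ is not empty, this is a contradiction. ∎

*Proof of Theorem 1.* Define

$$U^{(n)}=\max\big(2^{-n}\sqrt{E(0)},\,U_0\big),\qquad T_0=0,\qquad T_{n+1}=T_n+KU^{(n)} .$$

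Lemma 5 gives $\sqrt{E(T_n)}\le U^{(n)}$ by induction, for as long as the motion exists. On $[T_n,T_{n+1}]$, equation (4) gives $\sqrt E\le(1+aK\sqrt{N/2})\,U^{(n)}$. The steps with $U^{(n)}>U_0$ take a total time of at most $2K\sqrt{E(0)}$. Both claims follow, with $E_*=(1+aK\sqrt{N/2})^2U_0^2$. ∎

### 3.7 Static Friction

Many simulations replace the shear force in (1) by the tangential spring of Cundall and Strack [16]. Lemma 2 uses the form of the shear force and does not cover this case. A weaker conclusion holds without it.

**Theorem 2.** *Remove the plate and allow any periodic bed with finitely many discs per period. Keep the normal force in (1). Let the tangential forces and torques be arbitrary, subject to $|F_S|\le\mu|F_N|$ and to their total work up to any time being at most a constant $A\ge0$. Suppose that*

$$\mu\tan\alpha<1 .$$

*Then every motion on $[0,\infty)$ that stays above some fixed height satisfies*

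$$\limsup_{t\to\infty}\frac1t\left(E(t)+\Big|\int_0^t\sum_iu_i\,dt'\Big|\right)\le C ,$$

*with $C$ independent of the motion.*

For tangential springs, $A$ is the energy initially stored in them.

*Proof.* Shift $z$ so that $z_i\ge0$, and fix $t\ge1+E(0)+A$. Put

$$X=\int_0^t\sum_iu_i\,dt',\qquad D=\int_0^t\sum_c\gamma_N\eta v_n^2\,dt',\qquad Z=t+E(t)+D,\qquad Q=Z^{3/4}t^{1/4}.$$

The energy balance gives

$$Z\le2t+aX . \tag{21}$$

The proof of Lemma 1 used only the bound $|F_S|\le\mu|F_N|$ on the shear force, so the lemma applies with $T=t$. In particular, $\int|\vec F||\Delta w|\,dt'\lesssim Q$.

The normal energy $H=\sum_i(\frac12w_i^2+bz_i)$ obeys $\dot H=\sum_cF_z\Delta w$. Hence $H(t)\lesssim Q$, and at time $t$ we have $|\sum_iu_iw_i|\le2\sqrt{EH}\lesssim\sqrt{ZQ}$.

We now integrate the identity

$$b\sum_iu_i=\frac{d}{dt}\sum_i(az_i-u_iw_i)+\sum_c\big(F_x\Delta w+F_Nn_z\Delta u+F_Sn_x\Delta u\big).$$

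The derivative contributes $O(\sqrt{ZQ})$, and $F_x\Delta w$ contributes $O(Q)$.

In $F_Nn_z\Delta u$ we insert (6). The derivative of $\chi\zeta$ contributes $O(\sqrt{tZ})$ after integration by parts. The remainder is at most $C\int(\delta+\chi|\Delta w|)|\Delta u|\,dt'\lesssim Q$, by (5), (8) and (9).

For the last term, $n_x\Delta u=v_n-n_z\Delta w$ gives

$$F_Sn_x\Delta u\le\mu\gamma_N\eta v_n^2+C\eta|v_n|+|\vec F||\Delta w| .$$

Since $t\le\sqrt{tZ}\le Q\le\sqrt{ZQ}=Z^{7/8}t^{1/8}$, we arrive at

$$bX\le\mu D+CZ^{7/8}t^{1/8}. \tag{22}$$

Inserting (22) into (21) yields $(1-\mu\tan\alpha)Z\lesssim Z^{7/8}t^{1/8}$, so $Z\lesssim t$. Equations (21) and (22) then give $|X|\lesssim t$. ∎

The two-dimensional model of [4] has $m=1$, $\beta=0$ and $\mu=0.5$. For that model, Theorem 2 excludes an unbounded mean velocity at all angles below $\arctan2\approx63^\circ$, unless grains are lost through the bed.

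### 3.8 Contacts without Tension

The normal force in (1) can become attractive while two grains separate. This is a known artifact [17], usually removed by replacing $F_N$ with $\max(F_N,0)$. The replacement was found to have a negligible effect in plane shear [18]. On a steep chute it changes the long-time behaviour completely. Let

$$\theta_0=\arccos\frac{R}{R+R_S}.$$

**Proposition.** *In the model of Section 2, replace $F_N$ by $\max(F_N,0)$. If $\alpha>\theta_1:=\theta_0+\arctan\mu$, then every motion on $[0,\infty)$ satisfies $\liminf_{t\to\infty} E(t)/t^2>0$.*

*Proof.* A bed contact has $\zeta\ge R$ and $r<R+R_S$, so $\vec n$ lies within the angle $\theta_0$ of the $z$-axis. Since $F_N\ge0$, its force lies within the angle $\theta_1$ of that axis, and so does the plate reaction. These forces have a nonnegative component along $(\cos\theta_1,\sin\theta_1)$. The total momentum in this direction therefore grows at a rate of at least $Ng\sin(\alpha-\theta_1)$. ∎

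For $R_S=0.66R$ and $\mu=0.5$, as in [2], $\theta_1\approx79.5^\circ$. The angle $\theta_1$ tends to zero as $R_S$ and $\mu$ do. At every inclination there are thus frictional systems that always saturate with the law (1) and always run away once its tensile part is removed.

### 3.9 Steady State

We return to the model of Section 2 and consider a motion on $[0,\infty)$. Let $\langle\cdot\rangle$ denote the average over $[0,t]$.

By Theorem 1, the positions and velocities eventually remain in a compact set that does not depend on the initial state. Every sequence $t\to\infty$ therefore has a subsequence along which the averaged height profiles of density, momentum and translational kinetic energy converge weakly. The limiting profiles account for all $N$ grains and vanish above $z=E_*/b$.

Since the momentum is bounded, averaging (2) with the help of (6) gives the exact basal balance

$$Na=\lim_{t\to\infty}\Big\langle\sum_{\rm bed}\big(\gamma_N\chi\,u_i-k\delta^mn_x+F_Sn_z\big)\Big\rangle . \tag{23}$$

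The second and third terms are the resistance of the bumps and the shear friction. The first is a viscous drag, which is present even for $\mu=0$.

On steep chutes the saturated state really flows. Let $n_b$ bound the number of bed discs that one grain can touch, let $\gamma=\max(\gamma_N,\gamma_S)$, and put $\bar u=\langle\sum_iu_i\rangle/N$. For $\alpha>\theta_0$,

$$\liminf_{t\to\infty}\bar u\ \ge\ \frac{g\sin^2(\alpha-\theta_0)}{n_b\,\gamma\sin\alpha}. \tag{24}$$

To prove this, project the total momentum balance on $(\cos\theta_0,\sin\theta_0)$. The elastic bed forces and the plate reaction have nonnegative components in this direction. The remaining force $\vec F'=-\gamma_N\eta v_n\vec n+F_S\vec\tau$ satisfies $|\vec F'|^2\le\gamma(\gamma_N\eta v_n^2+|F_Sv_s|)$. The Cauchy–Schwarz inequality and (3) give

$$Ng\sin(\alpha-\theta_0)-o(1)\le\Big\langle\sum_{\rm bed}|\vec F'|\Big\rangle\le\sqrt{Nn_b\gamma\,\big(Na\bar u+o(1)\big)} ,$$

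which is (24).

The saturation speed can be very high. Suppose that $\mu=0$ and that all bed contact normals stay within an angle $\theta<\alpha$ of the $z$-axis. Projecting on $(\cos\theta,\sin\theta)$ and using (6) gives

$$\liminf_{t\to\infty}\ \gamma_N\Big\langle\sum_{\rm bed}\chi\,|\vec v_i|\Big\rangle\ge Ng\sin(\alpha-\theta). \tag{25}$$

For small overlaps $\chi\lesssim\delta/d$. If the bed overlaps stay below $\delta_{\max}\ll d$, speeds of at least the order $gd\sin(\alpha-\theta)/(n_b\gamma_N\delta_{\max})$ must occur.

## 4 Discussion

The energy saturation that was observed in [2] at $10^\circ$ holds at every inclination below the vertical. It holds for any number of grains, on both types of bed, and with a final bound that does not depend on the initial state. Friction is neither necessary nor sufficient for it. Frictionless grains saturate too, while frictional grains can run away when tension is removed.

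For these force laws, the sustained acceleration seen in a simulation does not describe the long-time limit. Under the conditions of Theorem 1 it must end. Under those of Theorem 2, which cover the two-dimensional model of [4], either the mean velocity stays bounded or grains fall through the bed.

This does not contradict observations over finite times. Equation (25) shows that saturation may require very high speeds or large overlaps, at which the contact law need not describe real grains. A maximal angle measured with such a law marks a crossover at the speeds explored. A steady state found far above it should be checked for dependence on the tensile part of the damping.

Our constants depend on $N$, and the compactness step in Lemma 5 gives no numerical value for $E_*$. The treatment of friction is two-dimensional. Uniqueness of the limiting profiles, and their division into block-gliding and collisional layers, remain open.
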